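# One Frozen Good Suffices: The Exact Complexity of Fair and Efficient Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the completion problem of Prakash HV, Igarashi, and Vaish, some indivisible goods are *frozen* with given agents, and the rest must be assigned so that the outcome is fair and efficient. They studied EF1, Prop1 and MMS, with and without Pareto optimality (PO), for binary, lexicographic and additive valuations. We finish their classification and determine the least number of frozen goods needed for each hardness result. For additive valuations, EF1+PO, Prop1+PO and MMS+PO completion are $\Sigma_2^p$-complete with a *single* frozen good. This holds for two agents, and also for many agents with values in $\{0,1,2\}$. For lexicographic valuations, their two open problems, EF1+PO and MMS+PO completion, are NP-complete with a single frozen good but fixed-parameter tractable in the number of agents. For binary valuations, EF1 completion becomes NP-complete at exactly two frozen goods, and at exactly three if the frozen allocation is Pareto optimal.

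## 1 Introduction

A division of goods often starts from commitments that cannot be undone. A will may leave one painting to one heir and say nothing about the rest of the estate. Prakash HV, Igarashi, and Vaish [17] modeled such situations by *freezing* a partial allocation and asking for a fair and efficient *completion*. They showed that several problems that are easy without frozen goods become NP-hard. In particular, EF1 completion is NP-complete for binary valuations, even if the frozen allocation is Pareto optimal.

Their work leaves two questions. The first is the exact complexity. Three of their eighteen completion problems were left open, and three more were only shown to be NP-hard. The second is how much must be frozen before hardness appears, since their reductions for binary and lexicographic valuations freeze an unbounded number of goods. We answer both questions in Table 1.

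| Problem | Binary additive | Lexicographic | General additive |
|---|---|---|---|
| EF1 | NP-c†, $k^*=2$ (Th. 1) | NP-c†, $k^*=2$ (Th. 3) | NP-c†, $k^*=2$† |
| Prop1 | P† | P† | NP-c†, $k^*=3$ (Prop. 1) |
| MMS | P† | P† | $\Delta_2^p$-c‡, $k^*=0$‡; for two agents $k^*=1$ (Th. 8) |
| EF1+PO | NP-c†, $k^*=3$ (Th. 2) | **NP-c**, $k^*=1$ (Th. 4) | **$\Sigma_2^p$-c**, $k^*=1$ (Th. 6, 7) |
| Prop1+PO | P† | P† | **$\Sigma_2^p$-c**, $k^*=1$ (Th. 6, 7) |
| MMS+PO | P† | **NP-c**, $k^*=1$ (Th. 4) | **$\Sigma_2^p$-c**, $k^*=1$ (Th. 6, 7) |

*Table 1: Each hard problem is complete for the class shown already with $k^*$ frozen goods. With fewer frozen goods it is in P, except for additive MMS+PO, which drops to $\Delta_2^p$. Entries marked † are from [17], and those marked ‡ are from [11].*

**Our Contributions.**

- For *binary additive* valuations, we reduce the number of frozen goods in Theorem 1 of [17] from unbounded to three. We complement this with an algorithm for every Pareto optimal frozen allocation whose bundles have size at most two. Without Pareto optimality, two frozen goods suffice for hardness.

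- For *lexicographic* valuations, EF1 completion is hard with two frozen goods. The EF1+PO and MMS+PO problems are hard with one, which follows quickly from a theorem of Saban and Sethuraman [18]. All three are fixed-parameter tractable in the number of agents.

- For general *additive* valuations we prove our main result: one frozen good makes EF1+PO, Prop1+PO and MMS+PO completion $\Sigma_2^p$-complete, even for two agents. With two agents and no frozen good, each of these problems always has a solution. A second reduction uses only the values $0,1,2$, and three distinct values are necessary unless $\Sigma_2^p=\mathrm{NP}$.

**Related Work.** In the standard setting, where nothing is frozen, de Keijzer et al. [8] proved that the existence of an *exactly* envy-free and PO allocation is $\Sigma_2^p$-complete. Bu and Tao [6] extended this to a constant number of agents and to values in $\{0,1,2\}$. They also showed that the two-agent case is only NP-complete. These results do not cover EF1 or Prop1, which are always compatible with PO [7].

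Gupta and Seetharaman [11] proved that MMS existence is $\Delta_2^p$-complete for five agents; membership is due to Lonc and Truszczynski [16]. Pareto improvements preserve MMS, so their theorem also settles MMS+PO in the standard setting. Deligkas et al. [9] study the parameterized complexity of envy-free extensions, and Boehmer and Kreisel [5] study fair division with initial utilities.

## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$.

**Problem instance.** There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has an additive valuation $v_i$ with nonnegative integer values, encoded in binary. The *frozen allocation* $F=(F_1,\dots,F_n)$ consists of disjoint subsets of $M$, and $U=M\setminus\bigcup_iF_i$ is the set of *unallocated* goods. A *completion* is a partition $A=(A_1,\dots,A_n)$ of $M$ with $F_i\subseteq A_i$ for all $i$. We write $C_i=A_i\setminus F_i$.

**Valuation classes.** Valuations are *binary* if all values are $0$ or $1$. Agent $i$ then *approves* the goods of value $1$. Valuations are *lexicographic* if each agent $i$ has a strict ranking $\succ_i$ of $M$ and, of two distinct bundles, prefers the one containing the best good of their symmetric difference.

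**Fairness notions.** A maximum over the empty set is $0$. An allocation $A$ is

- *envy-free up to one good* (EF1) if $v_i(A_i)\ge v_i(A_j)-\max_{g\in A_j}v_i(g)$ for all $i,j$;
- *proportional up to one good* (Prop1) if $v_i(A_i)+\max_{g\notin A_i}v_i(g)\ge v_i(M)/n$ for all $i$;
- *maximin fair* (MMS) if $v_i(A_i)\ge\mu_i$ for all $i$. Here $\mu_i$ is the maximum of $\min_jv_i(B_j)$ over all completions $B$, and a maximizer is an *MMS partition* of $i$.

EF1 implies Prop1. With at most one frozen good, $\mu_i$ is the usual maximin share, since the bundles of any partition can be relabeled.

**Pareto optimality.** An allocation is PO if no allocation makes every agent weakly better off and some agent strictly better off. As in [17], the dominating allocation may move frozen goods. We call $F$ PO if it is PO as an allocation of the frozen goods.

**$p$-Completion.** For a property $p$, this problem asks whether some completion satisfies $p$. We use the following facts; the first two are immediate from the definitions.

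- **(F1)** For binary valuations, $A$ is EF1 if and only if $v_i(A_i)\ge v_i(A_j)-1$ for all $i,j$. It is PO if and only if every good that has an approver is held by an approver.
- **(F2)** For lexicographic valuations, $A$ is EF1 if and only if no bundle $A_j$ contains two goods that some agent $i\ne j$ prefers to every good of $A_i$.
- **(F3)** For lexicographic valuations, $A$ is PO if and only if it results from a sequence of turns in which an agent picks her favorite remaining good [13]. In polynomial time one can compute an MMS partition of any agent and decide whether $F$ has a PO completion [17, Proposition 4 and Theorem 10].
- **(F4)** If $F$ is EF1 and has no envy cycle, it has an EF1 completion [17, Proposition 5]. In particular, this holds when at most one good is frozen.
- **(F5)** If nothing is frozen, an EF1+PO allocation exists [7]. So does an MMS+PO allocation if valuations are lexicographic [13] or if $n=2$ (by cut-and-choose and Pareto improvements).

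**Upper bounds.** EF1 and Prop1 can be checked in polynomial time. By (F1) and (F3), the binary and lexicographic problems that we prove hard are all in NP.

For additive valuations, MMS-Completion is in $\Delta_2^p=\mathrm{P}^{\mathrm{NP}}$: find each $\mu_i$ by binary search and make one more NP query. The three problems involving PO are in $\Sigma_2^p$, since a failure of PO or of MMS is certified by an allocation. It therefore suffices to prove hardness below.

## 3 Binary Additive Valuations

**Envy-Freeness Up to One Good.** By (F4), one frozen good never prevents EF1. Two frozen goods already make the problem hard.

**Theorem 1.** *For binary valuations, EF1-Completion is NP-complete with two frozen goods.*

*Proof.* We reduce from Vertex Cover [10], which asks whether a graph $(V,E)$ has a vertex cover of size at most $t$. We may assume $|V|/3\le t\le|V|$, by adding $|V|$ disjoint edges and increasing $t$ accordingly.

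The set $U$ contains one good per vertex and enough dummy goods to make
$$|U|=t+3(t+1)+t|E|.$$
Agent $s$ holds both frozen goods and approves exactly $U$. Three *full* agents approve all goods. For each edge $e=\{u,v\}$, an *edge* agent approves all goods except $u$ and $v$.

Given a vertex cover of size exactly $t$, give it to $s$. Give each full agent $t+1$ goods, using up the remaining vertex goods, and give each edge agent $t$ dummy goods. Agent $s$ and the edge agents have utility $t$ and value every bundle at most $t+1$. The full agents have utility $t+1$ and value every bundle at most $t+2$. So the completion is EF1.

Conversely, take an EF1 completion and let $c=|C_s|$. By EF1 for $s$, every other agent has at most $c+1$ goods. A full agent values $A_s$ at $c+2$, so she has exactly $c+1$ goods. For each edge $e$, some full agent holds neither endpoint of $e$, so the edge agent of $e$ has at least $c$ goods. Hence
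$$c+3(c+1)+c|E|\ \le\ |U|\ \le\ c+3(c+1)+(c+1)|E|.$$
The first inequality gives $c\le t$, and the second fails if $c\le t-1$. Thus $c=t$, and each edge agent has exactly $t$ goods. She must value $A_s$, which has $t+2$ goods, at most $t+1$. So $C_s$ contains an endpoint of every edge. ∎

**Pareto Optimal Frozen Allocations.** When $F$ is PO, the threshold moves up by one.

**Theorem 2.** *Suppose that valuations are binary and $F$ is PO.*

*(a) If $|F_i|\le2$ for all $i$, then an EF1 completion exists if and only if an EF1+PO completion exists. In polynomial time one can decide this and find such a completion.*

*(b) With three frozen goods, EF1-Completion and EF1+PO-Completion are NP-complete.*

If $F$ is not PO, then no completion is PO. So Theorem 2 gives the threshold for EF1+PO with arbitrary $F$.

*Proof of (a).* Let $Z$ be the set of agents $i$ with $v_i(F_i)=0$ and $v_i(F_j)=2$ for some $j$. In an EF1 completion, each agent of $Z$ receives an approved good from $U$. So we answer no unless $Z$ can be matched to distinct approved goods of $U$.

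Given such a matching, assign the matched goods. Give every other good of $U$ to an approver, or arbitrarily if it has none. The resulting allocation $A$ is PO, and every agent of $Z$ has positive utility. We maintain both properties while performing transfers, in the spirit of [2].

Suppose $v_i(A_j)\ge v_i(A_i)+2$ for some $i,j$. Then $i$ approves a good of $C_j$. Otherwise $v_i(F_j)=2$ and $v_i(A_i)=0$, so $i$ would be an agent of $Z$ with utility zero. Move this good to $i$. Before the move, PO gives $v_j(A_j)\ge v_i(A_j)\ge v_i(A_i)+2$. Thus $j$ keeps a positive utility, and the sum of squared utilities decreases. After at most $m^2$ moves, the completion is EF1 and PO. ∎

For part (b), and again in Section 4, we use an auxiliary problem. An instance of **List Pairing** has disjoint sets $L$ and $R$ of size $q$, a set of *allowed* pairs in $L\times R$, and $q$ *list agents*. Each list agent has a list that is contained in $L$ or contained in $R$. The task is to partition $L\cup R$ into allowed pairs and give one pair to each agent, so that each agent's pair meets her list.

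**Lemma 1.** *List Pairing is NP-hard.*

*Proof.* We reduce from 3-Dimensional Matching [10]. Let $T\subseteq X\times Y\times Z$, where $|X|=|Y|=|Z|$ and every element lies in some triple. Put $R=T$. Let $L$ consist of $Y$ and of $\deg(x)-1$ copies of each $x\in X$, where $\deg(x)$ counts the triples containing $x$. Then $|L|=|R|$. An element, or a copy of it, may be paired with any triple containing that element.

Each copy of an $x\in X$ has an agent whose list is just that copy. Each $z\in Z$ has an agent whose list consists of the triples containing $z$.

In a solution, the pairs containing copies go to the agents of those copies. So the triples paired with $Y$ go to the agents of $Z$, and they cover each element of $Y\cup Z$ once. They also cover each $x\in X$ once, since exactly $\deg(x)-1$ triples containing $x$ are paired with its copies.

Conversely, given a perfect matching, pair each of its triples $(x,y,z)$ with $y$ and give the pair to $z$. Pair every other triple with its own copy of its first coordinate, and give the pair to that copy's agent. ∎

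*Proof of Theorem 2(b).* Given a List Pairing instance, let $U=L\cup R$. Agent $s$ holds three frozen goods and approves only these, so $F$ is PO. Each list agent approves the frozen goods, her list, and the whole side ($L$ or $R$) opposite to her list. For every two-element subset of $U$ that is not an allowed pair, a *guard* approves exactly those two goods. Guards play the role of the edge agents in [17, Theorem 1].

In an EF1 completion, each list agent needs two approved goods because of $F_s$. As $|U|=2q$, each gets exactly two goods and approves both, and the guards get nothing. By EF1 for the guards, each list agent holds an allowed pair. This pair meets her list, because she approves both of its goods.

Conversely, a solution gives each list agent utility $2$, and every bundle has at most three goods. Each guard values every bundle at most $1$, and $s$ envies nobody. Every good is held by an approver, so the completion is EF1 and PO. ∎

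Both problems are fixed-parameter tractable in $n$, by the standard integer programming approach [4]. Use one variable for each agent $i$ and set of agents $S$, counting the goods of $C_i$ approved by exactly $S$. The conditions in (F1) are linear in these $n2^n$ variables, so Lenstra's algorithm [15] applies.

## 4 Lexicographic Valuations

**Envy-Freeness Up to One Good.** By (F4), the next theorem is again tight. In the reduction, two agents each prefer the other's frozen good and are unable to accept anything more. Their envy then controls the shape of all other bundles.

**Theorem 3.** *For lexicographic valuations, EF1-Completion is NP-complete with two frozen goods.*

*Proof.* Take a List Pairing instance. Let $L'=L\cup\{d\}$ and $R'=R\cup\{d'\}$, where the only allowed pair containing $d$ or $d'$ is $\{d,d'\}$. Agents 1 and 2 hold frozen goods $f_1$ and $f_2$, respectively.

Call a pair *bad* if it lies in $L'\times R'$ and is not allowed, or if it has the form $\{f_i,g\}$ with $g\in L'\cup R'$. Create two guards for each bad pair, and a set $\Phi$ of *filler* goods with one filler per guard. Thus $U=L'\cup R'\cup\Phi$. Add one *anchor* agent. The rankings are as follows, with the same order on $\Phi$ for everyone and all unspecified orders arbitrary:
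$$\begin{aligned}
\text{agent 1}:\ & f_2\succ\Phi\succ L'\succ f_1\succ R'\\
\text{agent 2}:\ & f_1\succ\Phi\succ R'\succ f_2\succ L'\\
\text{guard of }\{g,g'\}:\ & g\succ g'\succ\Phi\succ\text{rest}\\
\text{anchor}:\ & d\succ d'\succ\text{rest}\\
\text{list agent}:\ & \text{her list}\succ d\succ d'\succ\text{rest}.
\end{aligned}$$

Given a solution, give the list agents their pairs, the anchor $\{d,d'\}$, and each guard one filler. We check (F2). No bundle has two goods from $\{f_2\}\cup\Phi\cup L'$ or from $\{f_1\}\cup\Phi\cup R'$, so agents 1 and 2 are satisfied. Fillers are held alone and no bundle contains a bad pair, so the guards are satisfied. The anchor has her favorite good. The goods that a list agent prefers to all of her own lie in her list, hence on one side, so no two of them share a bundle.

Conversely, let $A$ be an EF1 completion. No bundle contains a bad pair, since one of that pair's two guards would not own the bundle and would violate (F2). So agents 1 and 2 hold nothing from $L'\cup R'$.

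They hold no filler either. Otherwise, consider the best filler that they hold, and say it is with agent 1. Agent 2 prefers both it and $f_1$ to all of her goods, contradicting (F2). Hence $A_1=\{f_1\}$ and $A_2=\{f_2\}$.

By (F2) for agents 1 and 2, each of the other $|\Phi|+q+1$ agents holds at most one good from $\Phi\cup L'$ and at most one from $\Phi\cup R'$. Both sets have size $|\Phi|+q+1$, so each of these agents holds exactly one good from each. Her bundle is therefore a single filler or an allowed pair.

In particular, $\{d,d'\}$ is a bundle, and by (F2) it belongs to the anchor. Each list agent then holds a good from her list, since otherwise she prefers both $d$ and $d'$ to all of her goods. So the list agents hold the other $q$ pairs and solve the List Pairing instance. ∎

**Fairness and Pareto Optimality.** In a *serial dictatorship*, the agents take one turn each in some order and pick their favorite remaining good. Saban and Sethuraman [18] proved that the following problem is NP-complete: given $n$ agents with strict rankings of $n$ goods, an agent $s$ and a good $f$, does some serial dictatorship give $f$ to $s$? The two open lexicographic problems of [17] contain this problem.

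**Theorem 4.** *For lexicographic valuations, EF1+PO-Completion and MMS+PO-Completion are NP-complete with one frozen good.*

*Proof.* Take an instance of the problem above and freeze $f$ with $s$. Since $m=n$, an allocation either gives everyone exactly one good, or has both an empty bundle and a bundle with at least two goods. By (F2), it is EF1 exactly in the first case.

An MMS partition consists of singletons, so each agent's share is the value of her worst good. Thus an allocation is also MMS exactly in the first case. By (F3), the PO allocations with one good per agent are precisely the outcomes of serial dictatorships. ∎

These hardness results need many agents. The proof of the next theorem is in Appendix A.

**Theorem 5.** *For lexicographic valuations, EF1-Completion and EF1+PO-Completion can be solved in time $n^{n^2}\,\mathrm{poly}(n,m)$, and MMS+PO-Completion in time $(n+1)^n\,\mathrm{poly}(n,m)$.*

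## 5 General Additive Valuations

**Fairness and Pareto Optimality.** Both reductions in this part use a *pool* of goods. If anyone other than the owner of the frozen good held a pool good, exchanging it for the frozen good would be a Pareto improvement. So PO forces the whole pool into the owner's bundle. We choose the pool so that each fairness notion then becomes an exact utility threshold for the other agents. In this way one frozen good does the work of many.

**Theorem 6.** *For every fixed $n\ge2$ and every $p\in\{\mathrm{EF1},\mathrm{Prop1},\mathrm{MMS}\}$, $p$+PO-Completion is $\Sigma_2^p$-complete for $n$ additive agents and one frozen good.*

*Proof.* We reduce from the following $\Sigma_2^p$-complete problem [3]. Given positive integers $a_1,\dots,a_r$, $b_1,\dots,b_q$ and $t$, is there $I\subseteq[r]$ such that $a(I)+b(J)\ne t$ for all $J\subseteq[q]$? Here $a(I)=\sum_{i\in I}a_i$, and similarly for $b$.

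We may assume $a([r])+b([q])>t$, since otherwise the answer is immediate. We may also assume that every $a_i$ and $b_j$ is less than $t$. To arrange this, append to the $b_j$ a number exceeding $a([r])+b([q])$, and add that number to $t$.

*Construction.* Put $d_i=2\cdot4^{i-1}$, $D=\sum_{i\in[r]}d_i$ and $K=2\cdot4^r$, so that $3D<K$. Agents $3,\dots,n$ value every good at $0$. Agents 1 and 2 have the same value $w$ for each good in a set $W$, consisting of goods $x_i,y_i$ for $i\in[r]$ and $z_j$ for $j\in[q]$:
$$w(x_i)=d_i,\qquad w(y_i)=Ka_i+2d_i,\qquad w(z_j)=Kb_j.$$
The good $f$ is frozen with agent 1, and
$$v_1(f)=\alpha:=Kt+D,\qquad v_2(f)=\beta:=\alpha+1.$$
Every good of $W$ is worth less than $\beta$. Let $X=\{x_1,\dots,x_r\}$ and $\Lambda=w(W\setminus X)$. Then $w(W)=\Lambda+D$, and
$$\Lambda-D-\beta=K\bigl(a([r])+b([q])-t\bigr)-1>0.$$

A *group of total $\pi$* is a set of $\lceil\pi/\beta\rceil$ goods whose values to agent 2 are integers in $[1,\beta]$ summing to $\pi$. The pool $P$ depends on $p$:

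- for EF1, one group of total $\Lambda-D$;
- for Prop1, one group of total $(n-1)(\Lambda+\beta)-D$;
- for MMS, one group of total $\Lambda-D-\beta$ and $n-2$ groups of total $\Lambda$.

Since $\Lambda\le(r+q)\beta$, the pool has polynomial size. Agent 1 values each pool good at $H=w(W)+\alpha+1$, which is more than all non-pool goods together.

*Step 1: the form of a PO completion.* Agent 1 values all goods positively, so a PO completion gives nothing to agents $3,\dots,n$. If agent 2 held a pool good, exchanging it for $f$ would help agent 1 and not hurt agent 2. So every PO completion has the form
$$A^S=(P\cup\{f\}\cup S,\ W\setminus S,\ \emptyset,\dots,\emptyset)\qquad\text{for some } S\subseteq W.$$

*Step 2: $A^S$ satisfies $p$ if and only if $S\subseteq X$.* Agent 1 has more than half of her total value, so she meets all three criteria. So do agents $3,\dots,n$. Agent 2 has utility $\Lambda+D-w(S)$, and $f$ is her most valuable good.

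- For EF1, she needs utility at least $v_2(P)+w(S)=\Lambda-D+w(S)$.
- For Prop1, $v_2(M)=n(\Lambda+\beta)$, so she needs utility at least $\Lambda$.
- For MMS, $v_2(M)=n\Lambda$, and $M$ splits into $n$ bundles of value $\Lambda$. These are $W\setminus X$, the first group together with $X\cup\{f\}$, and the other $n-2$ groups. So she needs utility at least $\mu_2=\Lambda$.

In each case her condition is $w(S)\le D$. This is equivalent to $S\subseteq X$, because every good of $W\setminus X$ is worth at least $K>D$.

*Step 3: for $S=\{x_i:i\in I\}$, the allocation $A^S$ is dominated if and only if $a(I)+b(J)=t$ for some $J$.* Let $A'$ dominate $A^S$. We may assume that agents 1 and 2 hold all goods in $A'$. By the choice of $H$, agent 1 keeps all of $P$. If she also kept $f$, the sum of the two utilities would be unchanged, which is impossible. So $A'_1=P\cup T$ and $A'_2=\{f\}\cup(W\setminus T)$ for some $T\subseteq W$.

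An allocation of this form dominates $A^S$ exactly when
$$\alpha+w(S)\le w(T)\le\alpha+1+w(S).$$
As $\alpha$ and all values of $w$ are even, this means $w(T)=\alpha+w(S)$.

Let $I_1$, $I_2$ and $J$ index the $x$-, $y$- and $z$-goods of $T$. The equation becomes
$$K\bigl(a(I_2)+b(J)\bigr)+\sum_id_i\bigl(\mathbf 1_{I_1}(i)+2\cdot\mathbf 1_{I_2}(i)\bigr)=Kt+\sum_id_i\bigl(1+\mathbf 1_I(i)\bigr).$$
Each coefficient of $d_i$ lies in $\{0,1,2,3\}$. By uniqueness of base-4 expansions, the equation holds exactly when $a(I_2)+b(J)=t$ and $\mathbf 1_{I_1}+2\cdot\mathbf 1_{I_2}=1+\mathbf 1_I$. The latter condition says that $I_2=I$ and $I_1=[r]\setminus I$. This proves the claim.

By the three steps, a $p$+PO completion exists if and only if some $I$ satisfies $a(I)+b(J)\ne t$ for all $J$. ∎

With many agents, large numbers are unnecessary. In the next reduction, a Pareto improvement evaluates a Boolean circuit. The gates, with weights $1$ and $2$ and a required total of $2$, are adapted from the constraint logic of Hearn and Demaine [12].

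**Theorem 7.** *For every $p\in\{\mathrm{EF1},\mathrm{Prop1},\mathrm{MMS}\}$, $p$+PO-Completion is $\Sigma_2^p$-complete for additive valuations with values in $\{0,1,2\}$ and one frozen good.*

*Proof.* Given a CNF formula $\varphi(x,y)$, it is $\Sigma_2^p$-complete to decide whether some assignment $\xi$ satisfies $\varphi(\xi,\eta)=0$ for all $\eta$ [19]. We may assume that $\varphi$ has at least one clause and no empty clause.

*Construction.* The agents are the owner $s$ of the frozen good $f$, and a number of *gates*. Each gate has input goods and output goods, which she values as follows.

| Gate | Values of inputs | Values of outputs |
|---|---|---|
| FORK | 2 | 1, 1 |
| CHOICE | 1 | 1, 1 |
| OR | 2, 2 | 2 |
| AND | 1, 1 | 2 |

Output goods are called *wires*. Each wire is an output of exactly one gate, its *producer*, and an input of at most one gate. The gates form the following acyclic network.

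1. The *root* is a FORK with input $f$. One of its outputs is called $h_1$. The other feeds a tree of FORKs, whose leaf wires are called *signals*. There are enough signals for items 2 and 3, and at least one more, which is unused. We add unused signals to ensure $n\ge9$.
2. Each variable $y_j$ has a CHOICE gate with a signal as input. Its outputs are labeled $y_j$ and $\neg y_j$.
3. Each variable $x_i$ has a *token* good $\tau_i$ and two AND gates, called *literal gates*. Each of them has its own signal and the shared token $\tau_i$ as inputs. Their outputs are labeled $x_i$ and $\neg x_i$.
4. The labeled wires feed a circuit of FORK, OR and AND gates that computes $\varphi$ from the literals, with FORKs copying their input. The circuit's output wire is called $h_2$.

Finally, there is a pool $P$ of size $2$ for EF1, $3n$ for Prop1, and $2n$ for MMS. Every gate values $f$ at $2$ and each pool good at $1$. Agent $s$ values each good of $P\cup\{f\}$ at $2$, and each of $h_1,h_2$ at $1$. All other values are $0$. In particular, $|P|<v_G(M)\le|P|+8$ for every gate $G$.

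We use the following observation twice.

> (∗) If $s$ holds $P\cup\{f\}$ and every gate has utility at least $2$, then every wire is held by its producer.

To see this, go through the gates in topological order. By induction, a gate holds none of her input wires. Apart from her outputs, the only valuable good she can hold is a token, worth $1$. In every case she needs all of her outputs to reach utility $2$.

For an assignment $\xi$, define a completion $A^\xi$ as follows. Agent $s$ holds $P\cup\{f\}$, and every wire is held by its producer. Each token is held by the literal gate whose literal is *false* under $\xi$. These false literal gates have utility $3$, and all other gates have utility $2$.

*Step 1: every $p$+PO completion equals some $A^\xi$.* If a gate held a pool good, exchanging it for $f$ would help her and leave $s$ indifferent. So $s$ holds $P\cup\{f\}$. Every gate $G$ then has utility at least $2$:

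- For EF1, she values $A_s$ at least $4$, and no good is worth more than $2$.
- For Prop1, $v_G(A_G)+2\ge v_G(M)/n>3$, and utilities are integers.
- For MMS, splitting the pool evenly shows that $\mu_G\ge2$.

By (∗), every wire is held by its producer. By PO, each token is held by one of its two literal gates.

*Step 2: every $A^\xi$ satisfies $p$.* Agent $s$ has more than half of her total value, so she is satisfied. Consider a gate $G$.

- For EF1, she values $A_s\setminus\{f\}$ at $2$. In any other gate's bundle she values at most two goods, each at most $2$.
- For Prop1, $v_G(A_G)+v_G(f)\ge4\ge(3n+8)/n$.
- For MMS, $v_G(M)\le2n+8<3n$, so $\mu_G\le2$.

*Step 3: if $\varphi(\xi,\eta)=1$ for some $\eta$, then $A^\xi$ is dominated.* Give $f$ to the root, and give $h_1,h_2$ to $s$. Move each token to the gate of the true literal. Pass every used wire of the signal tree, including the wire feeding the tree, to the gate it feeds. Do the same with every used labeled wire or circuit wire that evaluates to $1$ under $(\xi,\eta)$.

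Agent $s$ is indifferent. Each FORK, OR or circuit AND that gives up an output receives inputs worth at least $2$. Each CHOICE gate receives a signal and keeps at least one output. Each true literal gate holds a signal and a token, so she has utility at least $2$. Each false literal gate holds a signal and her output, so she has utility $3$. Thus nobody loses. The producer of an unused signal now has utility at least $3$, so she gains.

*Step 4: if $A^\xi$ is dominated, then $\varphi(\xi,\eta)=1$ for some $\eta$.* Let $A'$ dominate $A^\xi$. Suppose that $s$ keeps $P\cup\{f\}$. Then (∗) applies, and the false literal gates must keep their tokens to retain utility $3$. So $A'=A^\xi$, a contradiction.

Hence $s$ loses a good of $P\cup\{f\}$. To retain her utility, she must lose exactly one such good and receive both $h_1$ and $h_2$. Having lost $h_1$, the root can reach utility $2$ only by holding the good that $s$ lost. So no other gate holds a good of $P\cup\{f\}$.

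Call a wire *released* if its producer does not hold it in $A'$. A CHOICE gate cannot release both outputs, since her input is worth only $1$. A false literal gate cannot release her output, since her inputs are worth $2<3$ in total. So there is an assignment $\eta$ such that every released labeled wire carries a literal that is true under $(\xi,\eta)$.

Within the circuit, a FORK or OR with a released output must hold an input, and an AND with a released output must hold both inputs. Those inputs are then released. By induction, every released wire of the circuit evaluates to $1$. Since $h_2$ is released, $\varphi(\xi,\eta)=1$.

Together, the steps show that a $p$+PO completion exists if and only if some $\xi$ satisfies $\varphi(\xi,\eta)=0$ for all $\eta$. ∎

Under standard complexity assumptions, these two theorems are tight in three respects.

- *The frozen good is needed.* Without it, the EF1 and Prop1 problems are trivial by (F5). The MMS+PO problem is then equivalent to MMS existence, so it lies in $\Delta_2^p$.
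- *Three values are needed.* If all agents use the same two values, PO can be tested in polynomial time [1]. The shares $\mu_i$ can then be computed by dynamic programming over the bundles, recording how many goods of each value have been used. So all three problems are in NP.
- *The two restrictions cannot be combined.* For fixed $n$ and polynomially bounded values, there are polynomially many matrices $\bigl(v_i(A_j),\max_{g\in A_j}v_i(g)\bigr)_{i,j}$. Adding one good at a time, we can list those attained by completions and those attained by arbitrary allocations. These two lists decide all three problems.

**Maximin Share and Proportionality Up to One Good.** Two entries of Table 1 remain, and both are proved in Appendix B. The first sharpens [17, Theorem 9], which gives NP-hardness for two agents and two frozen goods.

**Theorem 8.** *MMS-Completion is $\Delta_2^p$-complete for two additive agents and one frozen good.*

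**Proposition 1.** *For additive valuations, a Prop1 completion exists whenever at most two goods are frozen. With three frozen goods, Prop1-Completion is NP-complete even for two agents.*

## 6 Conclusion

Each of the eighteen completion problems of [17] is now known to be in P or complete for NP, $\Delta_2^p$ or $\Sigma_2^p$. Every hard problem attains its full complexity with at most three frozen goods.

Our results use the main definition of Pareto optimality in [17]. That paper also mentions a weaker notion, in which an allocation is compared only with other completions. Under that notion MMS+PO-Completion coincides with MMS-Completion, because Pareto improvements among completions preserve MMS. We have not classified the EF1 and Prop1 problems under the weaker notion. The corresponding thresholds for chores would also be of interest.

## Appendix A: Omitted Material from Section 4

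*Proof of Theorem 5.* **EF1.** If $m<n$, try all completions. Otherwise, let $T$ be the union of the agents' sets of $n$ favorite goods, so $|T|\le n^2$.

In an EF1 allocation, each agent holds one of her $n$ favorite goods. If she did not, two of them would share another bundle, contradicting (F2). Once she holds such a good, every good that she prefers to all of her own lies in $T$. So whether an allocation is EF1 depends only on how it distributes $T$.

Enumerate the at most $n^{n^2}$ assignments of $T\cap U$ and test each for EF1. For EF1+PO, also freeze the assignment and test for a PO completion using (F3).

**MMS.** For each agent $i$ we construct a family $\mathcal Q_i$ of at most $n+1$ sets, such that a completion gives $i$ her share if and only if $A_i$ contains a member of $\mathcal Q_i$. Let $B$ be the worst bundle in an MMS partition of $i$, computed by (F3). If $B=\emptyset$, take $\mathcal Q_i=\{\emptyset\}$.

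Otherwise, the best good of each other bundle is preferred to all of $B$. No other bundle contains two unallocated goods, since moving the worse of them to $B$ would raise the minimum. Hence $|U\setminus B|\le n-1$.

For $g\notin B$, put $Q_g=\{g\}\cup\{h\in B:h\succ_ig\}$. Let $\mathcal Q_i$ consist of

- the set $B$;
- the sets $Q_g$ for $g\in U\setminus B$;
- the set $Q_{g^*}$, where $g^*$ is the best good of $F_i\setminus B$, if there is one.

A bundle containing any of these sets is weakly preferred to $B$. Conversely, suppose that $i$ strictly prefers $A_i$ to $B$, and let $g$ be the best good in their symmetric difference. Then $A_i\supseteq Q_g$, and either $g\in U\setminus B$ or $g=g^*$.

Now enumerate the at most $(n+1)^n$ choices of one set per agent. Discard the choices that conflict with each other or with $F$. For each remaining choice, freeze the chosen sets and test for a PO completion using (F3). ∎

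## Appendix B: Omitted Material from Section 5

*Proof of Theorem 8.* Krentel [14] proved that it is $\Delta_2^p$-complete to decide whether a formula $\varphi(x_1,\dots,x_r)$ is satisfiable with $x_r=1$ in its lexicographically largest satisfying assignment. As in [11], one agent will enforce lexicographic optimality and another will test the last bit. The frozen good replaces the five-agent core used there.

We may assume that some satisfying assignment has $x_r=1$. Indeed, for $r\ge2$, we can replace $\varphi$ by $(x_0\wedge\varphi)\vee(\neg x_0\wedge(x_1\ne x_r))$, with $x_0$ most significant, and renumber the variables. This does not change the answer.

The textbook reductions through 3SAT to Subset Sum give positive integers $w_1,\dots,w_\ell$ and $t$ with the following property. The sets $S\cap[r]$ with $\sum_{j\in S}w_j=t$ are exactly the sets of true variables of the satisfying assignments.

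Let $\sigma=\sum_jw_j$. Create goods $1,\dots,\ell$ of weights $w_1,\dots,w_\ell$, a good $f$ of weight $2\sigma-t$, and a good $f'$ of weight $\sigma+t$. Freeze $f$ with agent 1. A split of the goods is *balanced* if both sides have weight $2\sigma$. In a balanced split, $f$ and $f'$ are separated, and the side of $f$ encodes a satisfying assignment. Every satisfying assignment arises in this way.

Let $K=2^{r+2}$. Each agent values a good at $K$ times its weight, plus a correction:

- agent 1 adds $2^{r-j}$ to each good $j\le r$, and $2^r$ to $f'$;
- agent 2 adds $1$ to $f$ and subtracts $1$ from good $r$.

In an unbalanced split, the lighter side is worth less than $2\sigma K$ to both agents. Now consider a balanced split encoding $x$, and put $\mathrm{val}(x)=\sum_jx_j2^{r-j}<2^r$. Agent 1 values the side of $f$ at $2\sigma K+\mathrm{val}(x)$, and the other side higher. Agent 2 values the side of $f$ at least $2\sigma K$, and the other side at $2\sigma K-1+x_r$.

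Therefore $\mu_1=2\sigma K+\mathrm{val}(x^*)$, where $x^*$ is the lexicographically largest satisfying assignment, and $\mu_2=2\sigma K$. A completion is MMS exactly when it is balanced and encodes an assignment $x$ with $x=x^*$ and $x_r=1$. ∎

*Proof of Proposition 1.* Suppose that at most two goods are frozen. Allocate $U$ by round-robin, putting an owner of a frozen good last if there is one. For the agent $i$ in position $j$, the other agents then hold at most $n-j+1$ frozen goods.

The picks from her first turn onward split into blocks of at most $n$ goods, each starting with her favorite good of that block. So these goods are worth at most $n\,v_i(C_i)$ to her. Apart from these and $F_i$, there are at most $(j-1)+(n-j+1)=n$ goods. Each of them is worth at most $\gamma=\max_{g\notin A_i}v_i(g)$. Thus
$$v_i(M)\le n\,v_i(C_i)+v_i(F_i)+n\gamma\le n\bigl(v_i(A_i)+\gamma\bigr),$$
which is Prop1.

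For hardness, we modify the reduction from Partition in [17, Theorem 6]. Given positive integers with sum $2T$, let $U$ consist of *small* goods with these values and two *large* goods of value $2T$. Both agents have the same values on $U$. Three goods are frozen with agent 1; each is worth $0$ to her and $4T$ to agent 2. The proportional shares are $3T$ and $9T$.

Agent 2 satisfies Prop1 exactly when $v_2(C_2)\ge5T$, which requires both large goods. Agent 1 then satisfies Prop1 exactly when $v_1(C_1)\ge T$. Since $U$ is worth $6T$ in total, a Prop1 completion exists if and only if some set of small goods has value exactly $T$. ∎
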